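# On the Worst-Case Error of Local Expansions Formed by the Fast Multipole Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the error incurred when a three-dimensional Fast Multipole Method (FMM) delivers local expansions in place of point values. For Laplace and Yukawa potentials we determine the exact worst-case error of a translation sequence with any number of levels and any expansion orders. The same expression controls Helmholtz potentials. It yields bounds that are independent of the tree depth and of the final expansion order, and that reduce to those of Wala and Klöckner at wavenumber zero. We then improve their accuracy theorem for the GIGAQBX FMM with target confinement factor $t_f$. Their convergence factor $\max\{1/\sqrt3,\ \sqrt3(1+t_f)/(6-\sqrt3)\}$ is replaced by $\max\{1/\sqrt3,\ \sqrt3(1+t_f)/5\}$, for all three kernels. For Laplace potentials and $t_f\ge 2/3$, no bound uniform in the final order can improve on ours by more than a factor $10/3$. If the final order is fixed, the factor $1/\sqrt3$ holds for every $t_f$.

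**Key words.** fast multipole method, quadrature by expansion, translation operators, Laplace equation, Helmholtz equation

**AMS subject classifications.** 65R20, 65D32, 33C55, 35J05

## 1. Introduction

Discretizing a boundary integral equation leads to sums
$$
\Phi(x)=\sum_{j=1}^{N_S}w_j\,\phi_{s_j}(x),\qquad \phi_s(x)=\frac{e^{ik|x-s|}}{|x-s|},\qquad x,s\in\mathbb R^3, \tag{1.1}
$$
which must be computed at many targets. We allow any wavenumber with $\operatorname{Im}k\ge0$. This includes the Laplace ($k=0$), Helmholtz ($k>0$) and Yukawa ($k$ imaginary) kernels. The FMM [4] approximates (1.1) by passing truncated multipole and local expansions of some order $p$ through an octree.

For a target $t$ on or near the boundary, Quadrature by Expansion (QBX, [8]) replaces $\Phi(t)$ by $\mathcal L_c^q[\Phi](t)$, the local expansion of order $q$ about a nearby center $c$. If the FMM produces the approximate potential $\mathcal A^p[\Phi]$, the relevant *acceleration error* is
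$$
e_{\rm accel}=\bigl|\mathcal L_c^q[\Phi](t)-\mathcal L_c^q[\mathcal A^p[\Phi]](t)\bigr|. \tag{1.2}
$$

The first coupling of QBX to the FMM, by Rachh, Klöckner and O'Neil [12], raises $p$ empirically until (1.2) is small. The GIGAQBX FMM of Wala and Klöckner [14, 15] instead limits how far a QBX ball may protrude from its box, through a *target confinement factor* $t_f$. In [16], those authors bound the errors of three basic Laplace translation sequences. They deduce that for $k=0$ and $t_f<2\sqrt3-2$, uniformly in $q$,
$$
e_{\rm accel}=O\Bigl(\max\Bigl\{\frac1{\sqrt3},\ \frac{\sqrt3(1+t_f)}{6-\sqrt3}\Bigr\}^{p+1}\Bigr). \tag{1.3}
$$
To our knowledge this is the best estimate available. For other kernels, [16] bounds (1.2) by the point error times a Lebesgue constant of size $\sqrt q$. That paper leaves open the Helmholtz case, the use of $q$ to sharpen the bounds, and the case in which the QBX expansion does not converge.

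Related analyses concern point targets. Petersen, Smith and Soelvason [11] sharpen the classical Laplace estimates. Koc, Song and Chew [9] and Darve [2] treat the diagonal form of the three-dimensional Helmholtz FMM. Meng [10] bounds the errors of a source–multipole–multipole–local–local sequence for the two-dimensional Helmholtz equation. A difficulty for $k\neq0$ is that every shift between tree levels introduces a new error, so the reduction to a single level used in [16] is unavailable.

Our contributions are as follows.

- We find the exact worst-case error of every Laplace or Yukawa translation sequence, whether or not the QBX expansion converges. The same quantity controls the error for every $k$ (Theorem 3.4).
- We extend the three bounds of [16] to all wavenumbers and to sequences of any length (Theorem 3.6).
- For real $k$ and QBX radii $\rho$ of at most half a wavelength, we show that termwise point estimates carry over to local expansions at the cost of a factor $e^{3k\rho}$, whatever the size of the boxes (Theorem 3.7).
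- We replace $6-\sqrt3$ by $5$ in (1.3), for all wavenumbers, and prove that $5$ is optimal for Laplace potentials (Theorem 3.8 and Proposition 3.9).

## 2. Background

### 2.1. Notation

We write $\hat x=x/|x|$ and $\partial_\omega=\omega\cdot\nabla$, where $\omega$ always denotes a unit vector. We set $\kappa=|k|$. A tilde marks a function formed with the wavenumber $i\kappa$ in place of $k$. By convention $0^0=(-1)!!=1$. Standard facts on Bessel and Legendre functions are taken from [3, Chs. 10, 14].

### 2.2. Spherical harmonics

Let $\mathbb Y_n$ be the space of homogeneous harmonic polynomials of degree $n$, with inner product and norm
$$
\langle Y,Z\rangle=\frac{2n+1}{4\pi}\int_{\mathbb S^2}Y\overline Z\,dS,\qquad \|Y\|^2=\langle Y,Y\rangle .
$$
The zonal harmonic $P_{n,\omega}(x)=|x|^nP_n(\omega\cdot\hat x)$ satisfies $\langle Y,P_{n,\omega}\rangle=Y(\omega)$. Hence
$$
\|P_{n,\omega}\|=1,\qquad |Y(\omega)|\le\|Y\|. \tag{2.1}
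$$
With $\omega$ as the third coordinate axis, an orthonormal basis of $\mathbb Y_n$ is
$$
C_n^{\pm\mu}(x)=\sqrt{\tfrac{(n-\mu)!}{(n+\mu)!}}\,(x_1\pm ix_2)^\mu\,|x|^{n-\mu}P_n^{(\mu)}(x_3/|x|),\qquad 0\le\mu\le n, \tag{2.2}
$$
where $P_n^{(\mu)}$ is the $\mu$-th derivative of the Legendre polynomial. On $\mathbb S^2$,
$$
(2n+1)\,x_3C_n^\mu=\sqrt{n^2-\mu^2}\,C_{n-1}^\mu+\sqrt{(n+1)^2-\mu^2}\,C_{n+1}^\mu .
$$
Thus each $Y\in\mathbb Y_n$ determines $Y^\pm\in\mathbb Y_{n\pm1}$ (with $Y^-=0$ if $n=0$) such that
$$
(2n+1)(\omega\cdot x)Y=n|x|^2Y^-+(n+1)Y^+,\qquad \|Y^\pm\|\le\|Y\|. \tag{2.3}
$$
If $Y=P_{n,\omega}$, then $Y^\pm=P_{n\pm1,\omega}$. Taking the Laplacian of (2.3) gives $\partial_\omega Y=nY^-$. Consequently, with $r=|x|$,
$$
\partial_\omega[f(r)Y(\hat x)]=\tfrac{n}{2n+1}\bigl(f'+\tfrac{n+1}rf\bigr)Y^-(\hat x)+\tfrac{n+1}{2n+1}\bigl(f'-\tfrac nrf\bigr)Y^+(\hat x). \tag{2.4}
$$

### 2.3. Spherical waves

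We normalize the spherical Bessel function $j_n$ and the spherical Hankel function $h_n=h_n^{(1)}$ by
$$
J_n(r)=\frac{(2n+1)!!}{k^n}\,j_n(kr),\qquad H_n(r)=\frac{ik^{n+1}}{(2n-1)!!}\,h_n(kr).
$$
At $k=0$ these are $r^n$ and $r^{-n-1}$. We abbreviate $J_n(|x|)Y(\hat x)$ to $J_nY$, and likewise for $H_n$. The addition theorem reads
$$
\phi_y(x)=H_0(|x-y|)=\sum_{n\ge0}J_n(|x|)H_n(|y|)P_n(\hat x\cdot\hat y),\qquad |x|<|y|. \tag{2.5}
$$
Both $z_n=j_n$ and $z_n=h_n$ satisfy $z_n'+\frac{n+1}xz_n=z_{n-1}$ and $z_n'-\frac nxz_n=-z_{n+1}$. With $\epsilon_n=n/(4n^2-1)$, formula (2.4) becomes
$$
\begin{aligned}
\partial_\omega[J_nY]&=nJ_{n-1}Y^--k^2\epsilon_{n+1}J_{n+1}Y^+,\\
\partial_\omega[H_nY]&=k^2\epsilon_nH_{n-1}Y^--(n+1)H_{n+1}Y^+.
\end{aligned} \tag{2.6}
$$

By Poisson's integral, $J_n(r)/r^n$ is the mean of $\cos(krv)$ over $v\in[-1,1]$ with weight $(1-v^2)^n$. It follows that $|J_n|\le\tilde J_n$ and, for $0\le r\le S$ with $S>0$,
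$$
e^{-\kappa(S-r)}(r/S)^n\tilde J_n(S)\le\tilde J_n(r)\le(r/S)^n\tilde J_n(S). \tag{2.7}
$$
The function $r^{n+1}e^{-ikr}H_n(r)$ is a polynomial in $-ikr$ with positive coefficients. So $\tilde H_n>0$ and $|H_n(r)|\le e^{\kappa r}\tilde H_n(r)$.

The recurrences give $\tilde J_n'\ge n\tilde J_n/r$ and $-\tilde H_n'\ge(n+1)\tilde H_n/r$. Inserting these in the Wronskian $\tilde J_n'\tilde H_n-\tilde J_n\tilde H_n'=(2n+1)/r^2$ yields
$$
\tilde J_n(r)\tilde H_n(r)\le1/r. \tag{2.8}
$$

### 2.4. Local and multipole expansions

A solution of $(\nabla^2+k^2)u=0$ in a ball about $z$ has a unique *local expansion* $u(z+x)=\sum_nJ_nY_n$, which converges locally uniformly in the ball. We call $Y_n\in\mathbb Y_n$ the *coefficient of degree $n$*. It depends continuously on $u$ under uniform convergence near $z$. A *multipole expansion* about $z$ is a series $\sum_nH_nY_n$ that represents $u(z+x)$ outside a ball. The partial sums over $n\le p$ are denoted $\mathcal L_z^p[u]$ and $\mathcal M_z^p[u]$.

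For $W\in\mathbb Y_n$, the local coefficient satisfies
$$
W(\nabla)u(z)=(2n-1)!!\,\langle Y_n,\overline W\rangle. \tag{2.9}
$$
Indeed, the Taylor term of $u$ of degree $n$ is $Y_n$ plus a multiple of $|x|^2$. The operator $W(\nabla)$ annihilates the latter, and its value on $Y_n$ is the right side of (2.9) [1, Ch. 5].

Hobson's formula $W(\nabla)f(r)=W(x)(r^{-1}d/dr)^nf(r)$ [7] gives
$$
W(\nabla)H_0(|x|)=(-1)^n(2n-1)!!\,H_nW. \tag{2.10}
$$

### 2.5. Translation sequences

**Definition 2.1 (Translation sequence).** A *translation sequence* consists of a source $x_0=s$, centers $x_1,\dots,x_N=c$, a target $t$, an index $0\le I<N$, intermediate orders $p_1,\dots,p_{N-1}$, and a final order $q$. Put $u_0=\phi_s$ and
$$
u_l=\mathcal M_{x_l}^{p_l}[u_{l-1}]\quad(1\le l\le I),\qquad u_l=\mathcal L_{x_l}^{p_l}[u_{l-1}]\quad(I<l<N).
$$
The *error* of the sequence is $E=\mathcal L_c^q[\phi_s-u_{N-1}](t)$. With $d_l=|x_l-x_{l-1}|$, we write
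$$
r=d_1+\dots+d_I,\qquad D=d_{I+1},\qquad a=d_{I+2}+\dots+d_N,\qquad\rho=|t-c|,
$$
and we require $r+a<D$. The sequence is *straight* if, for some $\omega$, we have $x_{I+1}-x_I=-D\omega$, $t-c=\rho\omega$, and $x_l-x_{l-1}=d_l\omega$ for all $l\ne I+1$.

We call the step of length $D$ *long* and the others *short*. No condition is placed on $\rho$.

## 3. Approximation of local expansions

We split each translation into blocks that map one degree to another. For imaginary $k$, the norms of all these blocks turn out to be attained simultaneously by a straight sequence. The error is then bounded by a sum of nonnegative terms, which can be estimated as a whole.

### 3.1. Preliminaries

Let $\mathsf A$ be the infinite matrix, indexed by $n,m\ge0$, whose only nonzero entries are $\mathsf A_{n,n-1}=n$ and $\mathsf A_{n,n+1}=\kappa^2\epsilon_{n+1}$. For $d\ge0$ define the nonnegative matrix
$$
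T(d)=\sum_{l\ge0}\frac{d^l}{l!}\mathsf A^l .
$$
Restricting (2.6) to the axis of a zonal harmonic shows that $\tilde J'=\mathsf A\tilde J$ and $\tilde H'=-\mathsf A^{\mathsf T}\tilde H$. Taylor's series therefore gives, for $\sigma\ge0$ and $R>d$,
$$
\sum_mT_{nm}(d)\tilde J_m(\sigma)=\tilde J_n(\sigma+d),\qquad\sum_mT_{mn}(d)\tilde H_m(R)=\tilde H_n(R-d). \tag{3.1}
$$
In particular the entries of $T(d)$ are finite. Writing a translation as the exponential of a sparse differentiation matrix is an idea found in Gumerov and Duraiswami [6]. Here we apply it to norms of blocks.

**Lemma 3.1 (Short steps).** *Let $Y\in\mathbb Y_n$ and $d\ge0$.*

(a) *The coefficient of degree $m$ in the local expansion of $J_nY$ about $d\omega$ has norm at most $T_{nm}(d)\|Y\|$. If $k=i\kappa$ and $Y=P_{n,\omega}$, it equals $T_{nm}(d)P_{m,\omega}$.*

(b) *The function $H_nY$ has a multipole expansion about $d\omega$, locally uniformly convergent at distances greater than $d$. Its coefficient of degree $m$ has norm at most $T_{mn}(d)\|Y\|$. If $k=i\kappa$ and $Y=P_{n,-\omega}$, it equals $T_{mn}(d)P_{m,-\omega}$.*

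*Proof.* Let $u$ be the function being expanded. Then
$$
u(x+d\omega)=\sum_l\frac{d^l}{l!}\,\partial_\omega^lu(x).
$$
In case (a) this holds for all $x$, since $u$ is entire. In case (b) it holds for $|x|>d$, since the complex zeros of $\zeta\mapsto(x+\zeta\omega)\cdot(x+\zeta\omega)$ have modulus $|x|$.

In case (a), iterating (2.6) and using (2.3) gives
$$
\partial_\omega^lu=\sum_mJ_mY_{l,m},\qquad\|Y_{l,m}\|\le(\mathsf A^l)_{nm}\|Y\| .
$$
In case (b) the same holds with $H_m$ and $(\mathsf A^l)_{mn}$. By (2.1), (3.1) and the bounds on $|J_m|$ and $|H_m|$, the double series over $l$ and $m$ converges absolutely and locally uniformly. The coefficient of degree $m$ is therefore $\sum_l(d^l/l!)Y_{l,m}$, and the inequalities follow.

In the two zonal cases with $k^2=-\kappa^2$, formula (2.6) produces zonal harmonics about the same axis, multiplied by exactly the entries of $\mathsf A$. For (b), apply it to $\partial_\omega=-\partial_{-\omega}$. ∎

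For the long step, define
$$
\pi_n(v)=\frac{\kappa^nP_n(1+v/\kappa)}{(2n-1)!!},\qquad K_{n\nu}(D)=\int_0^\infty e^{-(\kappa+v)D}\pi_n(v)\pi_\nu(v)\,dv .
$$
At $\kappa=0$ this means $\pi_n(v)=v^n/n!$ and $K_{n\nu}(D)=\binom{n+\nu}nD^{-n-\nu-1}$.

**Lemma 3.2 (Long step).** *Let $Y\in\mathbb Y_n$ and $D>0$. The coefficient $Z$ of degree $\nu$ in the local expansion of $H_nY$ about $D\omega$ satisfies*
$$
\|Z\|\le e^{(\kappa-\operatorname{Im}k)D}K_{n\nu}(D)\|Y\| .
$$
*If $k=i\kappa$ and $Y=P_{n,\omega}$, then $Z=K_{n\nu}(D)P_{\nu,-\omega}$.*

*Proof.* Take $\omega$ as the third axis and put
$$
\eta=(i\beta\cos\psi,\ i\beta\sin\psi,\ ik-v),\qquad\beta^2=v^2-2ikv,
$$
so that $\eta\cdot\eta=(ik)^2$. Let $\operatorname{av}$ denote the mean over $\psi\in[0,2\pi]$. For $k=i\kappa$ and $x_3>0$, Sommerfeld's identity, in the form used in [5], states that $H_0(|x|)=\int_0^\infty\operatorname{av}e^{\eta\cdot x}\,dv$. Differentiating it, we obtain for every polynomial $F$
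$$
[F(\nabla)H_0](D\omega)=e^{ikD}\int_0^\infty e^{-vD}\operatorname{av}F(\eta)\,dv .
$$
Only even powers of $\beta$ survive the mean. Both sides are thus $e^{ikD}$ times a polynomial in $k$, so the identity holds for all $k$. By (2.9) and (2.10), for $W\in\mathbb Y_\nu$,
$$
\langle Z,\overline W\rangle=\frac{(-1)^ne^{ikD}}{(2n-1)!!\,(2\nu-1)!!}\int_0^\infty e^{-vD}\operatorname{av}\bigl(W(\eta)Y(\eta)\bigr)\,dv. \tag{3.2}
$$

We claim that
$$
|C_n^{\pm\mu}(\eta)|\le(2n-1)!!\,\pi_n(v). \tag{3.3}
$$
By continuity we may assume $\kappa>0$. Put $w=1+v/\kappa$. The polynomial $|x|^{n-\mu}P_n^{(\mu)}(x_3/|x|)$ is a positive multiple of $\prod_j(x_3-\xi_j|x|)$, with zeros $\xi_j\in(-1,1)$. To evaluate it at $\eta$, replace $|x|$ by $ik$. We have
$$
|ik(1-\xi_j)-v|\le\kappa(w-\xi_j),\qquad|\beta|^2\le\kappa^2(w^2-1).
$$
Hence (2.2) gives $|C_n^{\pm\mu}(\eta)|\le\kappa^ng_\mu(w)$, where
$$
g_\mu(w)=\sqrt{\tfrac{(n-\mu)!}{(n+\mu)!}}\,(w^2-1)^{\mu/2}P_n^{(\mu)}(w).
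$$
For $1\le\mu\le n$, let $y=P_n^{(\mu-1)}$ and $\alpha=(n+\mu)(n-\mu+1)$. Legendre's equation gives $(w^2-1)y''+2\mu wy'=\alpha y$, whence
$$
\bigl(\alpha y^2-(w^2-1)y'^2\bigr)'=2(2\mu-1)\,w\,y'^2\ge0\qquad(w\ge1).
$$
The function being differentiated is nonnegative at $w=1$, and so for all $w\ge1$. This says that $g_\mu\le g_{\mu-1}$. Therefore $g_\mu\le g_0=P_n$, which is (3.3).

The dependence of $C_n^{\mu}(\eta)$ on $\psi$ is a factor $e^{i\mu\psi}$. By Parseval's identity and (3.3),
$$
(\operatorname{av}|Y(\eta)|^2)^{1/2}\le(2n-1)!!\,\pi_n(v)\|Y\|,
$$
and similarly for $W$. Applying the Cauchy–Schwarz inequality in (3.2), with $W=\overline Z$, proves the bound.

In the zonal case, $Z$ is a multiple of $P_{\nu,-\omega}$ by axial symmetry. Take $W=P_{\nu,-\omega}$ in (3.2). Then $Y(\eta)=(-1)^n(2n-1)!!\,\pi_n(v)$ and $W(\eta)=(2\nu-1)!!\,\pi_\nu(v)$, so the multiple is $K_{n\nu}(D)$. ∎

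Evaluating the zonal expansion at $(D-\sigma)\omega$ gives
$$
\sum_\nu K_{n\nu}(D)\tilde J_\nu(\sigma)=\tilde H_n(D-\sigma),\qquad0\le\sigma<D. \tag{3.4}
$$

The last lemma prevents errors from accumulating over the levels of the tree. Its proof is a first-passage argument of the kind used for Doob's maximal inequality.

**Lemma 3.3 (Exceeding a given degree).** *Let $\ell_1,\dots,\ell_L,\varrho\ge0$, with $L\ge0$, and suppose that $\sigma=\ell_1+\dots+\ell_L+\varrho<R$. Define*
$$
B_m=\sum_{\substack{m_0=m,\ m_1,\dots,m_L\ge0\\ \max_jm_j>p}}\ \Bigl(\prod_{j=1}^LT_{m_{j-1}m_j}(\ell_j)\Bigr)\tilde J_{m_L}(\varrho).
$$
*Then*
$$
\sum_m\tilde H_m(R)B_m\le\Bigl(\frac1{R-\sigma}+e\kappa\Bigr)\Bigl(\frac\sigma R\Bigr)^{p+1}.
$$

*Proof.* Dropping the constraint and using (3.1) gives $B_m\le\tilde J_m(\sigma)$. By (2.7) and (2.8), the terms with $m>p$ contribute at most
$$
\sum_{m>p}\frac{\sigma^m}{R^{m+1}}=\frac{(\sigma/R)^{p+1}}{R-\sigma}.
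$$

For the other terms, choose $S>R$ and put $\delta=S-\sigma$. Group the summands of $B_m$ by the first $j$ with $m_j>p$ and by the values $m_0,\dots,m_j$. Within a group the later indices are unconstrained. Summing over them gives the factor $\tilde J_{m_j}(\sigma_j)$, where $\sigma_j=\ell_{j+1}+\dots+\ell_L+\varrho\le\sigma$. By (2.7),
$$
\tilde J_{m_j}(\sigma_j)\le\Bigl(\frac{\sigma_j}{\sigma_j+\delta}\Bigr)^{m_j}\tilde J_{m_j}(\sigma_j+\delta)\le\Bigl(\frac\sigma S\Bigr)^{p+1}\tilde J_{m_j}(\sigma_j+\delta).
$$
The last factor is what the same group produces when $\varrho$ is replaced by $\varrho+\delta$. The groups are disjoint, so (3.1) yields $B_m\le(\sigma/S)^{p+1}\tilde J_m(S)$. Using (2.7) and (2.8) again,
$$
\sum_{m\le p}\tilde H_m(R)B_m\le\Bigl(\frac\sigma S\Bigr)^{p+1}e^{\kappa(S-R)}\sum_{m\le p}\frac{S^m}{R^{m+1}}\le\frac{e^{\kappa(S-R)}}{S-R}\Bigl(\frac\sigma R\Bigr)^{p+1}.
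$$
Take $S=R+1/\kappa$, or let $S\to\infty$ if $\kappa=0$. ∎

### 3.2. Bounds

A *path* is a tuple of degrees $\mathbf n=(n_1,\dots,n_N)$. With $n_0=0$, its *weight* is
$$
\Omega(\mathbf n)=\prod_{l=1}^IT_{n_ln_{l-1}}(d_l)\cdot K_{n_In_{I+1}}(D)\cdot\prod_{l=I+2}^NT_{n_{l-1}n_l}(d_l)\cdot\tilde J_{n_N}(\rho).
$$
Let $E_*$ be the total weight of the paths with $n_N\le q$ and with $n_l>p_l$ for at least one $1\le l<N$. It depends only on $\kappa$, the orders, and the lengths $d_1,\dots,d_N,\rho$.

**Theorem 3.4 (Straight sequences are extremal).** *For every translation sequence, $E_*$ is finite and*
$$
|E|\le e^{(\kappa-\operatorname{Im}k)D}E_* .
$$
*If $k=i\kappa$ and the sequence is straight, then $E=E_*$. Hence, for Laplace and Yukawa potentials, $E_*$ is the maximum of $|E|$ over all sequences with the given orders and lengths.*

*Proof.* Choose $0<\rho_0<D-r-a$. With $\rho_0$ in place of $\rho$, formulas (3.1), (3.4) and (2.5) show that the weights of all paths add up to
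$$
\sum_{n,\nu}\tilde J_n(r)K_{n\nu}(D)\tilde J_\nu(a+\rho_0)=\tilde H_0(D-r-a-\rho_0)<\infty .
$$
The ratios $\tilde J_m(\rho)/\tilde J_m(\rho_0)$ with $m\le q$ are bounded. So the paths with $n_N\le q$ have finite total weight.

Let $\Pi_l^n$ extract the term of degree $n$ from the expansion about $x_l$, which is a multipole expansion for $l\le I$ and a local one otherwise. Put
$$
\tau(\mathbf n)=\Pi_N^{n_N}\cdots\Pi_1^{n_1}[\phi_s](t).
$$
Lemmas 3.1 and 3.2, with (2.1), give
$$
|\tau(\mathbf n)|\le e^{(\kappa-\operatorname{Im}k)D}\,\Omega(\mathbf n). \tag{3.5}
$$
For a straight sequence with $k=i\kappa$, their equality cases apply at every step, and $\tau(\mathbf n)=\Omega(\mathbf n)$.

By linearity, $\mathcal L_c^q[u_{N-1}](t)$ is the sum of $\tau(\mathbf n)$ over the paths with $n_N\le q$ and $n_l\le p_l$ for all $l<N$. It remains to show that the sum over all paths with $n_N\le q$ is $\mathcal L_c^q[\phi_s](t)$.

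This sum converges absolutely, so we may sum over $n_{N-1},n_{N-2},\dots,n_1$ in that order. Summation over $n_l$ removes $\Pi_l^{n_l}$, provided that the expansion about $x_l$ of a single wave centered at $x_{l-1}$ converges uniformly near $c$. For $l>I+1$ it does because the wave is entire. For $l=I+1$ it does because $|c-x_l|\le a<D$. For $l\le I$ it does because $|c-x_l|\ge D-a-(r-d_l)>d_l$. ∎

**Corollary 3.5 (Laplace potentials).** *Let $k=0$ and let all intermediate orders equal $p$. The worst-case error is*
$$
E_*=\sum_{(n,\nu)}\binom{n+\nu}n\frac{r^n}{D^{n+\nu+1}}\sum_{m=0}^{\min(q,\nu)}\binom\nu ma^{\nu-m}\rho^m. \tag{3.6}
$$
*The outer sum runs over $\max(n,\nu)>p$ if $N>I+1$, and over $n>p$, $\nu\ge0$ if $N=I+1$.*

*Proof.* Here $T_{nm}(d)=\binom nmd^{n-m}$ and $T(d)T(d')=T(d+d')$. A path of nonzero weight has $n_0\le\dots\le n_I$ and $n_{I+1}\ge\dots\ge n_N$. Whether it exceeds $p$ is therefore decided by $n=n_I$ and $\nu=n_{I+1}$. Summing over the other indices gives (3.6). ∎

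For the three sequences considered in [16], the upper bound (3.6) can also be extracted from the termwise estimates in the proofs there. The next theorem gives a closed-form bound for every $k$.

**Theorem 3.6 (Source → Multipole → ⋯ → Multipole → Local → ⋯ → Local($q$)).** *Let all intermediate orders be at least $p$. Let $0<\theta\le1$, put $r'=a+\theta\rho$, and suppose that $r+r'<D$. Then*
$$
|E|\le\Gamma\,\Bigl(\frac1{D-r-r'}+e\kappa\Bigr)\biggl[\Bigl(\frac r{D-r'}\Bigr)^{p+1}+\Bigl(\frac{r'}{D-r}\Bigr)^{p+1}\biggr],
$$
*where*
$$
\Gamma=\theta^{-q}\,e^{(\kappa-\operatorname{Im}k)D+(1-\theta)\kappa\rho}.
$$
*The second term in brackets may be omitted if $N=I+1$.*

*Proof.* For $m\le q$, (2.7) gives $\tilde J_m(\rho)\le\theta^{-q}e^{(1-\theta)\kappa\rho}\tilde J_m(\theta\rho)$. By (3.5),
$$
|\tau(\mathbf n)|\le\Gamma\,\Omega_\theta(\mathbf n)\qquad(n_N\le q), \tag{3.7}
$$
where $\Omega_\theta$ is the weight with $\theta\rho$ in place of $\rho$. We now drop the condition $n_N\le q$.

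Consider the paths with $n_l>p$ for some $l\le I$. Let $B_n$ be as in Lemma 3.3, for the lengths $d_I,\dots,d_1$ and $\varrho=0$. Note that $\tilde J_m(0)$ is $1$ for $m=0$ and $0$ otherwise. By (3.1) and (3.4), these paths have total weight
$$
\sum_nB_n\sum_\nu K_{n\nu}(D)\tilde J_\nu(r')=\sum_nB_n\tilde H_n(D-r'). \tag{3.8}
$$
Lemma 3.3 with $\sigma=r$ and $R=D-r'$ gives the first term.

Every other path contributing to $E$ has $n_l>p$ for some $I<l<N$. There is no such path if $N=I+1$. Otherwise, sum freely over $n_1,\dots,n_I$. Since $K$ is symmetric, this produces the factor $\tilde H_{n_{I+1}}(D-r)$. Lemma 3.3, with the lengths $d_{I+2},\dots,d_N$, $\varrho=\theta\rho$ and $R=D-r$, gives the second term. ∎

For real $k$, the factor $e^{kD}$ in $\Gamma$ is large when the boxes span many wavelengths. We show next that the passage from point targets to local expansions does not itself require such a factor.

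**Theorem 3.7 (Boxes of any size).** *Let $k>0$ and $\rho=|t-c|\le\pi/k$. Suppose that the series for $u$ below converges uniformly near $c$. For every $q$:*

(a) *If $u=\sum_nH_nY_n$ and $|c|-\rho\ge R_2>0$, then*
$$
|\mathcal L_c^q[u](t)|\le e^{3k\rho}\sum_n|H_n(R_2)|\,\|Y_n\|.
$$

(b) *If $u=\sum_{n\ge kR_1}J_nY_n$ and $|c|+\rho\le R_1$, then*
$$
|\mathcal L_c^q[u](t)|\le e^{3k\rho}\sum_{n\ge kR_1}J_n(R_1)\,\|Y_n\|.
$$

*Proof.* Rescale so that $k=1$, and write $t=c+\rho\omega$. It suffices to treat a single term $u=z_nY$, with $z_n=h_n$ or $z_n=j_n$ and $\|Y\|=1$.

*Reduction to derivatives.* The polynomial $Q_m(y)=i^mP_m(-iy)$ has nonnegative coefficients. Taking $W=P_{m,\omega}$ in (2.9) and using $\nabla^2u=-u$, we find
$$
\mathcal L_c^q[u](t)=\sum_{m\le q}(2m+1)j_m(\rho)\,Q_m(\partial_\omega)u(c).
$$
The plane wave expansion gives $\sum_{m\ge0}(2m+1)j_m(\rho)Q_m(y)=e^{\rho y}$, locally uniformly for complex $y$. Every $j_m$ is nonnegative on $[0,\pi]$. So the coefficient of $y^l$ in any partial sum lies in $[0,\rho^l/l!]$.

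Define an operator on sequences by
$$
(\mathsf Pf)_n=\frac{nf_{n-1}+(n+1)f_{n+1}}{2n+1}.
$$
If $f_m\ge|z_m(|c|)|$ for all $m$, then (2.1), (2.3) and (2.4) give $|\partial_\omega^lu(c)|\le(\mathsf P^lf)_n$. Therefore
$$
|\mathcal L_c^q[u](t)|\le\sum_l\frac{\rho^l}{l!}(\mathsf P^lf)_n. \tag{3.9}
$$

Suppose that $f=f(0)$, where $f(\sigma)$, $0\le\sigma\le\rho$, is a sequence of nonnegative $C^1$ functions with
$$
\mathsf Pf\le f'+3f. \tag{3.10}
$$
Then $g=e^{3\sigma}f$ satisfies $g(\sigma)\ge g(0)+\int_0^\sigma\mathsf Pg$. Iterating this inequality shows that the right side of (3.9) is at most $e^{3\rho}f_n(\rho)$. We construct such an $f$ in each case, using
$$
(2n+1)z_n'=nz_{n-1}-(n+1)z_{n+1}. \tag{3.11}
$$

*Case (a).* Put $M_n=|h_n|$. The classical formula
$$
x^2M_n(x)^2=\sum_{l=0}^n\frac{(2l)!\,(n+l)!}{4^l\,(l!)^2\,(n-l)!}\,x^{-2l}
$$
shows that $M_n$ decreases in $x$, increases in $n$, and is at least $1/x$. The Wronskian $\operatorname{Im}(\overline{h_n}h_n')=x^{-2}$ gives
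$$
|h_n'|^2=M_n'^2+x^{-4}M_n^{-2}\le M_n'^2+M_n^2 .
$$
By (3.11), $(\mathsf PM)_n\le M_n+|h_n'|\le-M_n'+2M_n$. Thus $f(\sigma)=M(|c|-\sigma)$ satisfies (3.10), and $f_n(\rho)\le|h_n(R_2)|$.

*Case (b).* Put $M_n(x)=\max_{[0,x]}|j_n|$. Let $n\ge1$, let $\xi$ be the first positive zero of $j_n'$, and put $G(y)=1-n(n+1)/y^2$. Bessel's equation $(y^2j_n')'=-y^2Gj_n$ shows that $G(\xi)>0$. In particular $\xi>n$.

On $[\xi,\infty)$, Sonin's function $j_n^2+j_n'^2/G$ (cf. [13, §7.31]) has derivative $-j_n'^2\bigl(4/(yG)+G'/G^2\bigr)\le0$. Hence $|j_n|$ and $|j_n'|$ are at most $j_n(\xi)$ there. By the Cauchy–Schwarz inequality,
$$
|j_{n+1}|=|nj_n/y-j_n'|\le(n^2/y^2+G)^{1/2}j_n(\xi)\le j_n(\xi).
$$

On $(0,\xi]$, the function $j_n$ is positive and increasing. The identities
$$
j_{n+1}(y)=y\int_0^1v^{n+2}j_n(yv)\,dv=\frac nyj_n(y)-j_n'(y)
$$
give $0\le j_{n+1}\le\min\{y/(n+3),\,n/y\}\,j_n\le j_n$ and $0\le j_n'\le nj_n/y$. The latter implies
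$$
(j_n^2+j_n'^2)'=2j_n'\bigl(n(n+1)j_n/y^2-2j_n'/y\bigr)\ge0 .
$$

Combining the two ranges, $M_n(x)=j_n(\min\{x,\xi\})$ is $C^1$, and
$$
M_{n+1}\le M_n,\qquad\max_{[0,x]}|j_n'|\le M_n'(x)+M_n(x).
$$
Solving (3.11) for $nj_{n-1}$ and taking maxima, we obtain
$$
(\mathsf PM)_n\le M_n'+M_n+\tfrac{2(n+1)}{2n+1}M_{n+1}\le M_n'+3M_n .
$$
For $n=0$ we have $(\mathsf PM)_0=M_1\le1=M_0$. Thus $f(\sigma)=M(|c|+\sigma)$ satisfies (3.10). For $n\ge R_1$ we have $f_n(\rho)\le M_n(R_1)=j_n(R_1)$. ∎

### 3.3. Remarks

With $k=0$ and $\theta=1$, Theorem 3.6 reduces to Theorems 3.7–3.9 of [16], including their constants. It is suggested there, on numerical grounds, that the multipole-to-local bound is sharp when $r=r'$. As $q\to\infty$, (3.6) tends to that bound minus the terms with both $n>p$ and $\nu>p$. Those terms total at most $(2r/D)^{2p+2}/(D-2r)$, and $(2r/D)^2<r/(D-r)$. The bound is therefore asymptotically exact as $p\to\infty$.

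The parameter $\theta$ covers QBX expansions that do not converge. Fix $q$ and the geometry, with $a>0$ and $\rho$ arbitrary. Taking $\theta=1/(p+1)$ for large $p$ gives
$$
|E|=O\bigl(p^q\max\{r/(D-a),\ a/(D-r)\}^p\bigr).
$$
So in a three-dimensional scheme without target confinement, such as the analogue of [12], the error exceeds the bound for a point target at $c$ by at most a polynomial factor.

To compare Theorem 3.7 with [16], let $R_1<R_2$ and $p+1\ge kR_1$. Apply part (a) to $\phi_s-\mathcal M_0^p[\phi_s]$ with $|s|\le R_1$, or part (b) to $\phi_s-\mathcal L_0^p[\phi_s]$ with $|s|\ge R_2$. In both cases (2.5) gives
$$
|E|\le e^{3k\rho}\,k\sum_{n>p}(2n+1)\,j_n(kR_1)\,|h_n(kR_2)| .
$$
This is the usual termwise bound for a point target, multiplied by $e^{3k\rho}$ in place of the Lebesgue constant. It tends to the Laplace bound as $k\to0$.

### 3.4. Applications to GIGAQBX

We list the properties of the algorithm of [15] that we use. The radius $|b|$ of a box $b$ is half its side length. Each QBX center $c$ lies in a box $b_c$ that owns it. Its QBX ball, which contains the target $t$, lies in the *target confinement region* of $b_c$. This is the ball of radius $\sqrt3(1+t_f)|b_c|$ about the center of $b_c$.

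Each source reaches $c$ either directly, with no acceleration error, or in one of the following three ways. All intermediate expansions have order $p$ and are centered at box centers.

- **List 2.** A multipole expansion passes up the tree to a box $b'$. It is converted to a local expansion in a box $b$ of the same size, which is $b_c$ or an ancestor of $b_c$. It then passes down to $b_c$ and to $c$. The centers of $b$ and $b'$ are at $\ell^\infty$ distance at least $6|b|$.
- **List 3 far.** A multipole expansion passes up to a box $b$ and is converted at $c$. The center of $b$ is at distance at least $3|b|$ from the confinement region of $b_c$.
- **List 4 far.** A local expansion is formed from the source in a box $b$, which is $b_c$ or an ancestor of $b_c$, and passes down to $c$. The source is at distance at least $3(1+t_f)|b|$ from the center of $b$.

Let $b_{\min}$ be the smallest box radius. Let $\Delta$ be the diameter of the union of the root box and the QBX balls. Put $A=\sum_j|w_j|$, with the weights of (1.1).

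**Theorem 3.8 (Accuracy of GIGAQBX).** *Let $\operatorname{Im}k\ge0$, $t_f\ge0$ and $0<\theta\le1$, and suppose that*
$$
\gamma=\max\Bigl\{\frac1{\sqrt3},\ \frac{\sqrt3\,(1+\theta t_f)}5\Bigr\}<1 .
$$
*Then, for every tree and all $p,q\ge0$,*
$$
e_{\rm accel}\le2A\,e^{2|k|\Delta}\Bigl(\frac1{3(1-\gamma)\,b_{\min}}+e|k|\Bigr)\,\theta^{-q}\,\gamma^{p+1}. \tag{3.12}
$$
*In particular, $\theta=1$ gives a bound independent of $q$ whenever $t_f<5/\sqrt3-1\approx1.887$. For every $t_f\ge2/3$, the choice $\theta=2/(3t_f)$ gives a bound proportional to $(3t_f/2)^q\,3^{-(p+1)/2}$.*

*Proof.* By linearity we consider one source of unit weight. Rescale so that $|b|=1$, where $b$ is the box named in the relevant list, and put
$$
C=\frac1{3(1-\gamma)}+e\kappa .
$$
Note that $3(1-\gamma)\le3-\sqrt3$.

A point of a box of radius $h$ is within $\sqrt3h$ of its center, and that center is at distance $\sqrt3h$ from the center of the parent. Summing over the levels gives $r\le\sqrt3$ and $a\le\sqrt3$. For Lists 2 and 4, confinement gives
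$$
a+\rho\le\sqrt3(1-|b_c|)+\sqrt3(1+t_f)|b_c|\le\sqrt3(1+t_f).
$$
For these lists, therefore,
$$
r'=(1-\theta)a+\theta(a+\rho)\le\sqrt3(1+\theta t_f)\le5\gamma. \tag{3.13}
$$

For List 3 far we have $N=I+1$ and $D-r'\ge3$. For List 4 far we have $r=0$ and $D\ge\max\{3,\sqrt3\,r'\}$. In both cases Theorem 3.6 gives $|E|\le\Gamma C\,3^{-(p+1)/2}$.

For List 2, let $\Lambda$ be the composition of the intermediate local expansions. Write $E=E_1+E_2$, where
$$
E_1=\mathcal L_c^q[\phi_s-\Lambda\phi_s](t),\qquad E_2=\mathcal L_c^q[\Lambda(\phi_s-u_I)](t).
$$

The term $E_1$ is the error of the sequence obtained by deleting the multipole expansions. Its long step runs from $s$ to the center of $b$. Since $s$ lies in the cube $b'$, this step has length at least $6-1=5$. Theorem 3.6 and (3.13) give $|E_1|\le\Gamma_1C\gamma^{p+1}$, where $\Gamma_1$ is the factor $\Gamma$ of that sequence.

The term $E_2$ is the sum of $\tau(\mathbf n)$ over the paths with $n_l>p$ for some $l\le I$, with $n_l\le p$ for all $I<l<N$, and with $n_N\le q$. This follows as in the proof of Theorem 3.4, because the multipole expansions converge uniformly near $x_{I+1}$. We repeat (3.7) and (3.8), but keep the restriction $n_{I+1}\le p$:
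$$
|E_2|\le\Gamma\sum_nB_n\sum_{\nu\le p}K_{n\nu}(D)\tilde J_\nu(r').
$$
Put $\lambda=\max\{1,r'/3\}$. Since $r'<5$, (2.7) gives $\tilde J_\nu(r')\le e^{2\kappa}\lambda^{p+1}\tilde J_\nu(3)$ for $\nu\le p$. By (3.4) and Lemma 3.3, with $D-3\ge3$,
$$
|E_2|\le\Gamma e^{2\kappa}\lambda^{p+1}\sum_nB_n\tilde H_n(D-3)\le\Gamma e^{2\kappa}\,C\,(\lambda/\sqrt3)^{p+1}.
$$
Because $3\sqrt3>5$, inequality (3.13) implies $\lambda/\sqrt3\le\gamma$.

Every long step has length at most $\Delta$, and $\rho\le\Delta/2$. For List 2 we also have $2\le\Delta/3$. Hence $\Gamma$, and for List 2 also $\Gamma_1$ and $\Gamma e^{2\kappa}$, are at most $\theta^{-q}e^{2\kappa\Delta}$. Undoing the scaling and using $|b|\ge b_{\min}$ gives (3.12). ∎

**Proposition 3.9 (Optimality).** *Let $k=0$, $\theta=1$ and $2/3\le t_f<5/\sqrt3-1$. There is a configuration with one unit source such that, for all $q>p$,*
$$
e_{\rm accel}\ge\frac{1-\gamma^{q-p}}{5(1-\gamma)\,b_{\min}}\,\gamma^{p+1}.
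$$
*As $q\to\infty$, the right side tends to $3/10$ of the bound (3.12). If $t_f\ge5/\sqrt3-1$, then for each $p$ the quantity $b_{\min}e_{\rm accel}/A$ is unbounded over all $q$ and all configurations.*

*Proof.* Take a uniform tree with leaves of radius $1$. Choose leaves $b'$ and $b$ whose centers are at distance $6$ along a coordinate axis, so that they interact through List 2. Place the source at the midpoint of the face of $b'$ nearest to $b$. Let $c$ be the center of $b$, and let $t$ lie on the segment from $c$ to the source, at distance $\rho<5$ from $c$. Confinement permits any such $\rho\le\sqrt3(1+t_f)$.

This sequence is straight, with $r=1$, $D=6$ and $a=0$. Its error is thus given by (3.6). Keeping only the terms with $p<\nu\le q$,
$$
E\ge\sum_{\nu=p+1}^q\rho^\nu\sum_{n\ge0}\binom{n+\nu}n6^{-n-\nu-1}=\frac15\sum_{\nu=p+1}^q\Bigl(\frac\rho5\Bigr)^\nu .
$$
For the first claim take $\rho=\sqrt3(1+t_f)=5\gamma$. For the last, let $\rho\to5$ and $q\to\infty$. ∎

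For $t_f<2/3$, the factor $1/\sqrt3$ is the best that follows from the inequalities $r\le\sqrt3|b|$ and $D-\rho\ge3|b|$ of List 3 far. Indeed, by (3.6), a straight sequence with equality in both has an error tending to $3^{-(p+1)/2}/((3-\sqrt3)|b|)$ as $q\to\infty$.

## 4. Numerical comparison

Table 1 lists the convergence factors. The entries are values of the formulas above, not measurements.

**Table 1.** Convergence factor in $p$ of the GIGAQBX error bounds.

| $t_f$ | [16], uniform in $q$ | Theorem 3.8, uniform in $q$ | Theorem 3.8, fixed $q$ |
|---|---|---|---|
| 0.5 | 0.609 | 0.577 | 0.577 |
| 0.9 | 0.771 | 0.658 | 0.577 |
| 1.4 | 0.974 | 0.831 | 0.577 |
| 1.8 | no bound | 0.970 | 0.577 |

The two uniform factors agree for $t_f\le1-1/\sqrt3\approx0.423$. For larger $t_f$ the new one is strictly smaller. At $t_f=0.9$, the order $p$ needed to guarantee a given tolerance falls asymptotically by about 38%.

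## 5. Conclusions

The error of an FMM translation sequence ending in a local expansion is governed by a collinear problem for the Yukawa kernel. For Laplace and Yukawa potentials this comparison is exact. For Helmholtz potentials it gives an accuracy theorem for the full multilevel GIGAQBX algorithm. Combined with the cubic shape of the source boxes, it also gives the optimal convergence factor in the Laplace case. Two questions remain.

*What is the right constant at high frequency?* We do not claim that the factor $e^{2|k|\Delta}$ in (3.12) is sharp. Theorem 3.7 removes the dependence on box size from the final translation. We have not obtained an a priori bound of the same quality for an entire multilevel sequence.

*Does the comparison hold in other dimensions?* Our proofs use the three-dimensional identities (2.3) and (3.2). Their counterparts in other dimensions, and the logarithmic kernel in the plane, would need a separate examination.
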